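\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\newcommand{\Sone}{\mathbf{S}^1}
\def\d{{\rm d}}

\begin{document}

\title[An elementary proof of stability on the circle]{An elementary proof of stability of iterated function systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Szarek and Zdunik that a contractive Iterated Function System of circle homeomorphisms, one of which has a dense orbit, is asymptotically stable. It rests on one inequality between the oscillation and the variation of a function. The same proof shows that, among systems having a generator with a dense orbit, stability fails exactly for those conjugate to rotations whose angles differ by rational numbers. The e--property and the Strong Law of Large Numbers are obtained as consequences.
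\end{abstract}

\maketitle

\section{Introduction}

Random compositions of circle homeomorphisms are usually studied through the contraction of arcs along typical sequences of maps; see \cite{Antonov, DKN, Malicet}. In this note we show that convergence of distributions can be proved without knowing anything about typical sequences.

Szarek and Zdunik \cite[Theorem 14]{SZ} proved that a contractive system is asymptotically stable as soon as one of its generators has a dense orbit. They construct random limit measures by martingale convergence, describe their atoms by means of a rational rotation commuting with the system, and combine this with a construction of interlacing configurations and a lower bound criterion. Malicet \cite[Corollary 2.6]{Malicet} proved stability for all minimal systems without a common invariant measure. He derives it from exponential local contraction, which comes from a version of the Avila--Viana invariance principle. Short proofs of the e--property and of unique ergodicity, using a metric built from an invariant measure of the inverse system, were given in \cite{SZ2}, where stability itself is quoted from \cite{Malicet}. Gelfert and Stenflo \cite{GS} combine the same metric with martingale convergence to obtain Antonov's synchronization theorem.

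Our proof uses none of these tools. It has two steps. First, we check that every point can be sent into a given arc in exactly $N$ steps, with $N$ independent of the point. Second, we use $K$ disjoint arcs at once to show that the limiting oscillation of the iterates of a function is at most its variation divided by $K$. Apart from basic analysis, we need only Poincar\'e's conjugacy theorem, which is also used in \cite{SZ}.

The second step is a variant of the classical oscillation argument of Markov and Doeblin. The idea of comparing two measures spread over $K$ points inside a Doeblin decomposition is taken from \cite[Section 5]{SZ}. What we add is that the error in this comparison is bounded by the variation, which homeomorphisms preserve. Bounded variation was used by Hille, Oppelmayer and Szarek \cite{HOS} to prove unique ergodicity for random interval maps. The use of order in place of metric contraction goes back at least to Dubins and Freedman \cite{DF}.

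\medskip

Section 2 fixes the terminology, and Section 3 contains two lemmas. The proof of stability is completed in Section 4.

The later sections are not needed for that proof. In Sections 5 and 6 we deduce the other main results of \cite{SZ}: uniqueness of an invariant measure, the e--property and the Strong Law of Large Numbers.

In Section 7 we show that the method also gives Malicet's stability theorem for finitely generated minimal systems.

\section{Notation}

Let $\Sone=\mathbb R/\mathbb Z$, with its usual metric $\d$. The length of an arc $I$ is written $|I|$. We write $C(\Sone)$ for the space of real continuous functions with the supremum norm $\|\cdot\|$, and $\mathcal M_1$ for the set of Borel probability measures. For $m\in\mathbb Z$ put $e_m(x)=\exp(2\pi i m x)$.

An {\it Iterated Function System} $(\Gamma,p)$ consists of a family $\Gamma=\{g_1,\dots,g_k\}$ of orientation preserving homeomorphisms of $\Sone$ and a probability vector $p=(p_1,\dots,p_k)$ with positive entries. For a word ${\bf i}=(i_1,\dots,i_n)$ in $\Sigma_n=\{1,\dots,k\}^n$ put $g_{\bf i}=g_{i_n}\circ\dots\circ g_{i_1}$ and $p_{\bf i}=p_{i_1}\cdots p_{i_n}$. Let $\Sigma_*=\bigcup_{n\ge1}\Sigma_n$. The Markov operator of the system and its dual are
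$$
P\mu=\sum_{j=1}^k p_j\,\mu\circ g_j^{-1},\qquad P^*f=\sum_{j=1}^k p_j\, f\circ g_j .
$$
Thus $\int f\,\d P^n\mu=\int P^{*n}f\,\d\mu$ and $P^n\delta_x=\sum_{{\bf i}\in\Sigma_n}p_{\bf i}\,\delta_{g_{\bf i}(x)}$.

A measure $\mu$ is {\it invariant} if $P\mu=\mu$. The system is {\it asymptotically stable} if it has exactly one invariant measure $\mu_*\in\mathcal M_1$, and $P^n\mu\to\mu_*$ weakly for each $\mu\in\mathcal M_1$. It has the {\it e--property} if the sequence $(P^{*n}f)_{n\ge1}$ is equicontinuous for each $f\in C(\Sone)$.

We call the family $\Gamma$
\begin{itemize}
\item {\it admissible} if one of its elements, always labelled $g_1$, has a dense orbit;
\item {\it contractive} if each point lies in an open arc $I$ with $\inf_{{\bf i}\in\Sigma_*}|g_{\bf i}(I)|=0$;
\item {\it exceptional} if a single homeomorphism conjugates all the maps $g_j$ to rotations $x\mapsto x+\alpha_j$ such that all the differences $\alpha_j-\alpha_1$ are rational;
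\item {\it primitive} if for each nonempty open set $U\subset\Sone$ there is $N\ge1$ such that
\begin{equation}\label{prim}
\text{for every $x\in\Sone$ there is ${\bf i}\in\Sigma_N$ with $g_{\bf i}(x)\in U$.}
\end{equation}
\end{itemize}
The first two terms are those of \cite{SZ}. If \eqref{prim} holds for $N$, then it holds for $N+1$, as one sees by applying it to $g_1(x)$.

All these properties are preserved when $\Gamma$ is conjugated by a homeomorphism, and so is uniform convergence of the sequences $(P^{*n}f)_{n\ge 1}$. By Poincar\'e's theorem (see \cite[Section 11.2]{KH}), an orientation preserving circle homeomorphism with a dense orbit is conjugate to an irrational rotation.

Finally, the {\it oscillation} and the {\it variation} of $f\in C(\Sone)$ are
$$
\osc f=\max f-\min f,\qquad \var f=\sup\sum_{l=1}^K|f(x_l)-f(y_l)|,
$$
where the supremum is taken over all finite families of pairwise disjoint arcs $I_1,\dots,I_K$ and all points $x_l,y_l\in I_l$. Since $\sum_l|I_l|\le1$, Lipschitz functions have finite variation.

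\section{Auxiliary results}

The first lemma is a standard observation.

\begin{lem}\label{lem:var}
For every $f\in C(\Sone)$ we have $\osc P^*f\le\osc f$ and $\var P^*f\le\var f$.
\end{lem}

\begin{proof}
A homeomorphism $g$ takes disjoint arcs to disjoint arcs, so $\var(f\circ g)\le\var f$. Clearly $\osc(f\circ g)=\osc f$. Both functionals are convex, and $P^*f$ is a convex combination of the functions $f\circ g_j$.
\end{proof}

The second lemma contains all the dynamics that we need.

\begin{lem}\label{lem:prim}
Let $g_1(x)=x+\alpha$ with $\alpha$ irrational. If $\theta=g_j(z)-g_1(z)$ is irrational for some $j$ and some $z\in\Sone$, then $\Gamma$ is primitive.
\end{lem}

\begin{proof}
Let $U$ contain the open ball with centre $c$ and radius $2\varepsilon$. Since $\theta$ is irrational, there is $L\ge1$ such that each point of $\Sone$ is at distance less than $\varepsilon$ from one of $0,\theta,\dots,L\theta$. The set
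$$
W=\{y\in\Sone:\ \d(g_j(y)-g_1(y),\theta)<\varepsilon/L\}
$$
is open and contains $z$. Since $\alpha$ is irrational, there is $T\ge1$ such that every translate of $\{0,\alpha,\dots,(T-1)\alpha\}$ meets $W$.

From any point $x$ we can now make two moves, each consisting of exactly $T$ steps. The first is $g_1^T(x)=x+T\alpha$. For the second, choose $0\le t<T$ with $y=x+t\alpha\in W$, and use $g_j$ instead of $g_1$ on arriving at $y$:
$$
g_1^{T-1-t}\circ g_j\circ g_1^t(x)=x+T\alpha+\bigl(g_j(y)-g_1(y)\bigr).
$$
So the first move adds $T\alpha$, and the second adds $T\alpha+\theta$ with an error smaller than $\varepsilon/L$.

Given $x$, choose $0\le l\le L$ with $\d(x+LT\alpha+l\theta,c)<\varepsilon$. Make $l$ moves of the second kind, each chosen for the current point, and then $L-l$ moves of the first kind. The errors add up to less than $\varepsilon$, so we end in $U$. Hence \eqref{prim} holds with $N=LT$.
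\end{proof}

\section{Stability}

We first prove a criterion which applies to any system of circle homeomorphisms.

\begin{thm}\label{thm:crit}
If $\Gamma$ is primitive, then $(\Gamma,p)$ is asymptotically stable, and its invariant measure $\mu_*$ satisfies
\begin{equation}\label{unif}
\lim_{n\to\infty}\Bigl\|P^{*n}f-\int f\,\d\mu_*\Bigr\|=0\qquad\text{for every $f\in C(\Sone)$.}
\end{equation}
\end{thm}

\begin{proof}
Fix $K\ge1$ and pairwise disjoint nonempty open arcs $I_1,\dots,I_K$. Take $N$ for which \eqref{prim} holds for all of them, and put $q=(\min_j p_j)^N$. For every $x$ the measure $P^N\delta_x$ has an atom $x_l$ of mass at least $q$ in each arc $I_l$. Hence
$$
P^N\delta_x=q\sum_{l=1}^K\delta_{x_l}+\nu_x,
$$
where $\nu_x$ is a nonnegative measure of total mass $1-Kq$. Decompose $P^N\delta_y$ in the same way, with atoms $y_l\in I_l$. For $h\in C(\Sone)$ we get
$$
P^{*N}h(x)-P^{*N}h(y)=q\sum_{l=1}^K\bigl(h(x_l)-h(y_l)\bigr)+\int h\,\d\nu_x-\int h\,\d\nu_y,
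$$
and therefore
\begin{equation}\label{key}
\osc P^{*N}h\le q\var h+(1-Kq)\osc h .
\end{equation}

Let $f$ be Lipschitz. By Lemma \ref{lem:var}, the numbers $\osc P^{*n}f$ decrease to a limit $s\ge0$, and $\var P^{*n}f\le\var f<\infty$. Putting $h=P^{*n}f$ in \eqref{key} and letting $n\to\infty$ gives $s\le q\var f+(1-Kq)s$. The constant $q$ cancels, and we are left with
$$
s\le\frac{\var f}{K}.
$$
As $K$ is arbitrary, $s=0$. Lipschitz functions are dense in $C(\Sone)$ and $\|P^{*n}\|\le1$, so $\osc P^{*n}f\to0$ for every $f\in C(\Sone)$.

The intervals $[\min P^{*n}f,\max P^{*n}f]$ are nested, so $P^{*n}f$ tends uniformly to a constant $\Lambda(f)$. The functional $\Lambda$ is linear and positive, $\Lambda(1)=1$, and $\Lambda\circ P^*=\Lambda$. By the Riesz representation theorem it is given by an invariant measure $\mu_*\in\mathcal M_1$. This proves \eqref{unif}. Integrating against any $\mu\in\mathcal M_1$ shows that $P^n\mu\to\mu_*$ weakly. In particular, $\mu=\mu_*$ if $\mu$ is invariant.
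\end{proof}

We can now prove the main theorem. Its first assertion is \cite[Theorem 14]{SZ}.

\begin{thm}\label{thm:main}
Let $\Gamma$ be admissible. If $\Gamma$ is contractive, then $(\Gamma,p)$ is asymptotically stable. More precisely, $(\Gamma,p)$ is asymptotically stable if and only if $\Gamma$ is not exceptional, and in that case \eqref{unif} holds.
\end{thm}

\begin{proof}
Rotations preserve length, so a contractive family is not exceptional. It is thus enough to prove the second assertion.

Suppose that $\Gamma$ is not exceptional. After a conjugation, $g_1$ is an irrational rotation. If the continuous maps $g_j-g_1$ took only rational values, they would be constant, because $\Sone$ is connected, and $\Gamma$ would be exceptional. So one of them takes an irrational value. By Lemma \ref{lem:prim} the family $\Gamma$ is primitive, and Theorem \ref{thm:crit} applies.

Suppose that $\Gamma$ is exceptional. After a conjugation, $g_j(x)=x+\alpha_j$, where $\alpha_1$ is irrational and, for some $m\ge1$, all the numbers $e_m(\alpha_j)$ have the same value $\lambda$. Then $\int e_m\,\d P^n\delta_0=\lambda^n$. This sequence has no limit, since $|\lambda|=1$ and $\lambda\neq1$.
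\end{proof}

\begin{rem}
Theorem \ref{thm:crit} is the criterion \cite[Theorem 7]{SZ} with the assumption of equicontinuity removed. Theorem \ref{thm:main} also contains the result on rotations in \cite[Remarks 8 and 9]{SZ}. It shows that admissibility alone, which is the only hypothesis mentioned in the abstract of \cite{SZ}, does not imply stability.
\end{rem}

\section{Uniqueness of an invariant measure and the e--property}

The results of this section and the next hold for all admissible systems, including the exceptional ones. Consider the linear space
$$
\mathcal D=\{c+\psi-P^*\psi:\ c\in\mathbb R,\ \psi\in C(\Sone)\}.
$$

\begin{prop}\label{prop:e}
Let $\Gamma$ be admissible. Then $(\Gamma,p)$ has the e--property and exactly one invariant measure $\mu_*\in\mathcal M_1$. Moreover, $\mathcal D$ is dense in $C(\Sone)$.
\end{prop}

\begin{proof}
If $\Gamma$ is not exceptional, Theorem \ref{thm:main} gives uniqueness and \eqref{unif}. A uniformly convergent sequence in $C(\Sone)$ is equicontinuous, so the e--property holds. The functions $\int f\,\d\mu_*+f-P^{*n}f$ tend uniformly to $f$, and they belong to $\mathcal D$, as one sees by taking $\psi=\sum_{l=0}^{n-1}P^{*l}f$.

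If $\Gamma$ is exceptional, we may assume that $g_j(x)=x+\alpha_j$ with $\alpha_1$ irrational. Then $P^{*n}f$ is an average of translates of $f$, which gives the e--property, and Lebesgue measure is invariant. We have $P^*e_m=\lambda_me_m$ with $\lambda_m=\sum_jp_je_m(\alpha_j)$. For $m\ne0$ we have $e_m(\alpha_1)\ne1$, hence $\operatorname{Re}\lambda_m<1$ and $e_m=\psi-P^*\psi$ with $\psi=e_m/(1-\lambda_m)$. Taking real and imaginary parts, we see that $\mathcal D$ contains all real trigonometric polynomials, so it is dense. Every invariant probability measure gives the function $c+\psi-P^*\psi$ the integral $c$, and uniqueness follows.
\end{proof}

\section{Strong Law of Large Numbers}

Let $\mathbb P$ be the product measure $p^{\mathbb N}$ on the space of sequences $\omega=(i_1,i_2,\dots)$. For $x\in\Sone$ put $X_0=x$ and $X_n=g_{i_n}(X_{n-1})$. Given uniqueness of the invariant measure, the next result is a case of Breiman's theorem \cite{Breiman}. We include the standard argument.

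\begin{prop}
Let $\Gamma$ be admissible. For every $x\in\Sone$ and $\phi\in C(\Sone)$,
$$
\lim_{n\to\infty}\frac1n\sum_{l=1}^n\phi(X_l)=\int\phi\,\d\mu_*\qquad\text{$\mathbb P$-almost surely.}
$$
\end{prop}

\begin{proof}
The assertion passes to uniform limits of sequences of functions. By Proposition \ref{prop:e} we may therefore assume that $\phi=c+\psi-P^*\psi$, so that $\int\phi\,\d\mu_*=c$. Then
$$
\sum_{l=1}^n\phi(X_l)=nc+M_n+P^*\psi(X_0)-P^*\psi(X_n),\qquad M_n=\sum_{l=1}^n\bigl(\psi(X_l)-P^*\psi(X_{l-1})\bigr).
$$
The $l$-th term of $M_n$ is bounded by $2\|\psi\|$ and has mean zero given $i_1,\dots,i_{l-1}$. So the terms are orthogonal and $\mathbb E M_n^2\le4n\|\psi\|^2$. Hence $\sum_n\mathbb E\bigl[(M_{n^2}/n^2)^2\bigr]<\infty$, and $M_{n^2}/n^2\to0$ almost surely. For $n^2\le r<(n+1)^2$ we have $|M_r-M_{n^2}|\le4n\|\psi\|$. Thus $M_r/r\to0$ almost surely.
\end{proof}

\section{Minimal systems}

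The dense orbit of $g_1$ served only to verify primitivity, and this can be done under weaker assumptions. The family $\Gamma$ is {\it minimal} if the set $\{g_{\bf i}(x):{\bf i}\in\Sigma_*\}$ is dense for every $x$.

The stability asserted below is Malicet's theorem \cite[Corollary 2.6]{Malicet} in our setting. In \cite{SZ2} primitivity is deduced from that theorem; see also \cite[Proposition 3.9]{BGMS}. We argue in the opposite direction. Related topological arguments appear in \cite[Lemma 3.8]{BGMS} and \cite{Sarizadeh}.

\begin{prop}
Let $\Gamma$ be minimal. Assume that $\Gamma$ is contractive, or that no probability measure is preserved by all the maps $g_j$. Then $\Gamma$ is primitive. Consequently, $(\Gamma,p)$ is asymptotically stable and \eqref{unif} holds.
\end{prop}

\begin{proof}
We first recall why some nonempty open arc $I$ has arbitrarily short images $g_{\bf i}(I)$. Suppose there is none, so that $\Gamma$ is not contractive. Let $G$ consist of the identity and all the maps $g_{\bf i}$. Given $\varepsilon>0$, there are finitely many open arcs such that each arc $J$ with $|J|\ge\varepsilon$ contains one of them. So there is $\delta>0$ with $|g(J)|\ge\delta$ for all such $J$ and all $g\in G$. The maps $g^{-1}$, $g\in G$, are therefore equicontinuous, and
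$$
\rho(x,y)=\sup_{g\in G}\d\bigl(g^{-1}(x),g^{-1}(y)\bigr)
$$
is a metric inducing the usual topology. Each $g_j^{-1}$ is $1$-Lipschitz for $\rho$. A surjective $1$-Lipschitz map of a compact metric space to itself is an isometry \cite[Theorem 1.6.15]{BBI}, so $\Gamma$ lies in the compact group of isometries of $\rho$. The image of its Haar measure under $g\mapsto g(0)$ is preserved by every $g_j$, contrary to the assumption.

Let $U$ be nonempty and open. By minimality the open sets $g_{\bf i}^{-1}(U)$, ${\bf i}\in\Sigma_*$, cover $\Sone$, so a sufficiently short image of $I$ lies in one of them. Thus some word maps $I$ into $U$, and it suffices to prove \eqref{prim} for $U=I$. We also see that some word, of length $m\ge1$ say, maps $I$ into itself.

The open sets $W_n=\bigcup_{{\bf i}\in\Sigma_n}g_{\bf i}^{-1}(I)$, $n\ge1$, cover $\Sone$ and satisfy $W_n\subset W_{n+m}$. Consider the nonempty sets of residues
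$$
R(x)=\{n\bmod m:\ x\in W_n\}\subset\mathbb Z/m\mathbb Z .
$$
We have $R(y)\supset R(x)$ for all $y$ close to $x$, and $R(x)\supset R(g_j(x))+1$ for all $j$. So the set where the cardinality of $R$ is smallest is closed and is mapped into itself by each $g_j$. By minimality it is the whole circle. Hence $R$ is locally constant, and therefore constant. Now $R\supset R+1$ gives $R=\mathbb Z/m\mathbb Z$. In particular, the increasing sets $W_m\subset W_{2m}\subset\cdots$ cover $\Sone$. By compactness one of them equals $\Sone$, which is \eqref{prim} for $U=I$. The last assertion follows from Theorem \ref{thm:crit}.
\end{proof}

\begin{rem}
Our arguments say nothing about the distance between two trajectories driven by the same sequence of maps. For the synchronization of such trajectories, and for its exponential speed, we refer to \cite{Antonov, GS, Malicet}.
\end{rem}

\end{document}
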